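# Trace elements of HKR–type invariants as integrals of Hopf subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** An HKR–type invariant of 4–thickenings is built from a unimodular ribbon Hopf algebra $A$ and a trace element in the set $\mathcal T$ introduced by Bobtcheva and Messia. We describe $\mathcal T$ for every $A$. Its nonzero elements are exactly the integrals of the unimodular Hopf subalgebras of one Hopf algebra, which lives in the semisimplification of the category of $A$–modules. We also decide the conjecture of Bobtcheva and Messia that membership in $\mathcal T$ can be tested inside the center of $A$. It holds for the quantum $sl(2)$, which therefore has exactly four trace elements up to scalars. It fails for a factorizable complex Hopf algebra of dimension $2^{14}$, where an element passing the test does not even give an invariant under handle slides.

## 1 Introduction

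**1.1** The generalized Andrews–Curtis conjecture predicts that simple homotopy equivalent 2–complexes are related by a 2–deformation. Its relative form has recently been disproved by Sadofschi Costa [SC]. With this conjecture in view, Bobtcheva and Messia [BM] extended the construction of Hennings, Kauffman and Radford [H, KR2] to 4–thickenings of 2–complexes. Their invariant depends on a Hopf algebra $A$ and on a central element of $A$. These elements have since been used for invariants of ribbon surfaces as well [BDF].

The main problem raised in [BM] is to find the admissible central elements and the relations among them. Three sets appear there.

- $\mathcal T_s$ consists of the elements whose link invariant is unchanged by 2–handle slides.
- $\mathcal T\subset\mathcal T_s$ is defined by an equation tested against the whole centralizer of $\Delta(A)$. The invariants of 4–thickenings are built from it.
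- $\mathcal T_Z\supset\mathcal T$ is defined by the same equation, tested against central elements only.

Only the last set was computed in [BM], for the quantum $sl(2)$. Conjecture 8.14 of that paper states that $\mathcal T_Z=\mathcal T$ for every $\Lambda$–factorizable algebra, and question 9.1 asks whether $\mathcal T_Z$ can at least replace $\mathcal T$ in the construction.

Here we identify $\mathcal T$, for arbitrary $A$ and in any characteristic, with a set of Hopf subalgebras. The two monoid structures on $\mathcal T$ become the join and the intersection of subalgebras. We prove the conjecture for the quantum $sl(2)$, disprove it in general, and answer question 9.1 in the negative. These results concern the structure of the invariants. We do not settle the Andrews–Curtis conjecture, which was the original motivation for them.

**1.2** The closest earlier work is that of Virelizier [V]. He studied the elements giving handle slide invariants in a general ribbon category, under the name of Kirby elements, and showed that the Reshetikhin–Turaev invariants arise from them. In an ordinary Hopf algebra, the passage from a solution of $(1\otimes z)\Delta z=z\otimes z$ to a coideal subalgebra comes from the theory of group-like projections [LV, CKSz]. We adapt that idea to a braided setting, where it applies to the approximate solutions that make up $\mathcal T$. Exterior algebras were used in the Hennings framework by Kerler [K]. The relation between the Hennings and Reshetikhin–Turaev invariants of $sl(2)$ is due to Chen, Kuppum and Srinivasan [CKS].

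Section 2 states the results and section 3 collects the algebraic background. Section 4 contains the classification, and section 5 treats the Reshetikhin–Turaev elements. The counterexample is in section 6, and some questions follow it.

## 2 Main Results

**2.1** Let $A$ be a finite dimensional unimodular ribbon Hopf algebra over an algebraically closed field $k$. It has an $R$–matrix $R=\sum_i\alpha_i\otimes\beta_i$, a special grouplike element $g$, an integral $\Lambda$, and a right integral $\lambda\in A^*$ with $\lambda(\Lambda)=1$.

We keep the notation of [BM]. The algebra $\hat Z(A)$ is the center $Z(A)$ modulo the null space of the form $\lambda(ab)$, and $\hat Z^S(A)$ is its $S$–invariant part. It has a second commutative product, with identity $[\Lambda]$, induced by
$$a\star b=\sum\lambda(S(a)b_{(1)})\,b_{(2)} .$$
Let $C^2\subset A\otimes A$ be the centralizer of $\Delta(A)$. Let $C^2_Z\subset C^2$ be the span of the elements $(a\otimes b)\Delta c$ with $a,b,c$ central. For central $w,z$ put
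$$\delta(w,z)=z\otimes w-(1\otimes w)\Delta z .$$
We write $\hat\delta([w],[z])=0$ if $(\lambda\otimes\lambda)(\delta(w,z)Y)=0$ for all $Y\in C^2$. Then
$$\mathcal T=\{[z]\in\hat Z^S(A)\mid\hat\delta([z],[z])=0\},$$
and $\mathcal T_Z$ is defined in the same way with $Y$ restricted to $C_Z^2$.

Each $[z]\in\hat Z^S(A)$ determines an invariant $\mathcal Z_{[z]}$ of framed links. It belongs to $\mathcal T_s$ if this invariant is unchanged when one component slides over another. By [BM, 6.4], $\mathcal T\subset\mathcal T_s$. Finally, $J(z)=(\lambda\otimes1)((z\otimes1)R^{21}R)$, and $A$ is *$\Lambda$–factorizable* if $J(1)$ is a nonzero multiple of $\Lambda$.

**2.2** Let $\mathcal C$ be the category of finite dimensional $A$–modules, and let $\bar{\mathcal C}$ be its quotient by the negligible morphisms. With the adjoint action and Majid's braided coproduct, $A$ is a Hopf algebra in $\mathcal C$. We denote its image in $\bar{\mathcal C}$ by $\bar A$.

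An *integral* of a Hopf subalgebra $H\subset\bar A$ is a morphism $z\colon\mathbf 1\to H$ such that $m(\mathrm{id}_H\otimes z)=z\circ\epsilon$. We call $H$ *unimodular* if it has a nonzero integral.

**Theorem 2.3** *There is a natural identification $\hat Z(A)=\mathrm{Hom}_{\bar{\mathcal C}}(\mathbf 1,\bar A)$, under which the following hold.*

*(a) A nonzero element $z\in\hat Z(A)$ belongs to $\mathcal T$ if and only if it is an integral of a Hopf subalgebra $H_z\subset\bar A$. The map $z\mapsto H_z$ is a bijection from $(\mathcal T\setminus\{0\})/k^\times$ onto the set of unimodular Hopf subalgebras of $\bar A$.*

*(b) For nonzero $z,w\in\mathcal T$, one has $\hat\delta(w,z)=0$ if and only if $H_z\subset H_w$.*

*(c) Let $z,w\in\mathcal T$. If $zw\ne0$, then $H_{zw}$ is the smallest Hopf subalgebra containing $H_z$ and $H_w$. If $z\star w\neq0$, then $H_{z\star w}=H_z\cap H_w$.*

The proof also shows that the condition of $S$–invariance in the definition of $\mathcal T$ is redundant.

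For a module $V$, let $\chi_V(a)$ be the trace of $ga$ on $V$, and put $d_V=\chi_V(1)$. Let $z_V\in Z(A)$ be the element with $\chi_V(a)=\lambda(g^2z_Va)$, as in [BM, 10.1].

**Theorem 2.4** *Let $\Sigma$ be a finite set of modules representing the simple objects of a fusion subcategory of $\bar{\mathcal C}$. Then the class of $z_\Sigma=\sum_{V\in\Sigma}d_Vz_V$ belongs to $\mathcal T$.*

**Corollary 2.5** *For the quantum $sl(2)$ of [BM, 8.3] one has $\mathcal T=\mathcal T_Z$. In the notation of that paper, this set consists of the multiples of $[1]$, $[\Lambda]$, $[z_{RT}]$ and $[P_0]$.*

**Theorem 2.6** *There is a factorizable ribbon Hopf algebra over $\mathbb C$, of dimension $2^{14}$, for which*

*(a) $\mathcal T_Z\not\subset\mathcal T_s$;*

*(b) $\mathcal T_s\not\subset\mathcal T_Z$.*

*This algebra is unimodular and $\Lambda$–factorizable, and both inclusions $\mathcal T\subset\mathcal T_Z$ and $\mathcal T\subset\mathcal T_s$ are strict. In particular, conjecture 8.14 of [BM] is false.*

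## 3 Basic facts about Hopf algebras and semisimplification

**3.1** A morphism $f\colon X\to Y$ in $\mathcal C$ is *negligible* if $f'f$ has zero quantum trace for every $f'\colon Y\to X$. The quotient $\bar{\mathcal C}$ is a semisimple ribbon category, and the quotient functor is full and braided monoidal [BW, EO]. In particular, a morphism $f\colon\mathbf 1\to X$ vanishes in $\bar{\mathcal C}$ exactly when $f'f=0$ for all $f'\colon X\to\mathbf 1$.

**3.2** Put $\mu=\lambda\circ S$. This is a left integral, it satisfies $\mu(a)=\lambda(g^2a)$, and it is invariant under the adjoint action $a\triangleright x=\sum a_{(1)}xS(a_{(2)})$. By [BM, 4.3],
$$\mu=\lambda\ \text{ on } Z(A),\qquad \mu\otimes\mu=\lambda\otimes\lambda\ \text{ on } C^2. \tag{1}$$

**3.3** Let $\underline A$ be $A$ with the adjoint action. By Majid's transmutation theorem [M], it is a Hopf algebra in $\mathcal C$. The product, unit and counit are those of $A$, and
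$$\underline\Delta x=\sum x_{(1)}S(\beta_i)\otimes\alpha_i\triangleright x_{(2)},\qquad \underline S x=\sum\beta_iS(\alpha_i\triangleright x).$$
The antipode $\underline S$ is bijective and agrees with $S$ on $Z(A)=\mathrm{Hom}(\mathbf 1,\underline A)$. For an invariant functional $f$ we have $(1\otimes f)\underline\Delta=(1\otimes f)\Delta$.

The action $\rho_X\colon\underline A\otimes X\to X$ on a module is a morphism of $\mathcal C$, natural in $X$. Hence the braided tensor product algebra $\underline A\otimes\underline A$ acts on $X\otimes Y$ by a morphism of $\mathcal C$. The element $x\otimes y$ acts as
$$\Phi(x\otimes y)=\sum x\beta_i\otimes\alpha_i\triangleright y=(x\otimes1)\,R^{21}(1\otimes y)(R^{21})^{-1}.$$
Taking $X=Y$ to be the regular module shows that $\Phi\colon\underline A\otimes\underline A\to A\otimes A$ is a map of algebras in $\mathcal C$. Here $A$ acts on the target by the adjoint action through $\Delta$.

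The map $\Phi$ has the inverse $x\otimes y\mapsto\sum xS(\beta_i)\otimes\alpha_i\triangleright y$. It satisfies
$$\Phi\underline\Delta=\Delta,\qquad(\mu\otimes\mu)\Phi=\mu\otimes\mu,\qquad \Phi(z\otimes w)=z\otimes w\quad(z,w\in Z(A)).$$
We use it to identify the two algebras. Thus $\mathrm{Hom}(\mathbf 1,\underline A\otimes\underline A)=C^2$.

**3.4** Let $i_1,i_2\colon\underline A\to\underline A\otimes\underline A$ be the inclusions of the two factors. The formula $\sigma(Y)=(RYR^{-1})^{21}$ defines an algebra automorphism of $A\otimes A$ which fixes $\Delta(A)$ pointwise. It is therefore a morphism of $\mathcal C$. From the formula for $\Phi$,
$$\sigma\underline\Delta=\underline\Delta,\qquad\sigma i_1=i_2,\qquad\sigma i_2z=i_1z\quad(z\in Z(A)). \tag{2}$$
For central $z$, the elements $i_1z$ and $i_2z$ are central in $\underline A\otimes\underline A$.

**Lemma 3.5** *One has $\hat Z(A)=\mathrm{Hom}_{\bar{\mathcal C}}(\mathbf 1,\bar A)$. Moreover, $\hat\delta([w],[z])=0$ if and only if $\delta(w,z)$ vanishes in $\mathrm{Hom}_{\bar{\mathcal C}}(\mathbf 1,\bar A\otimes\bar A)$.*

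**Proof** The pairing $\mu(xy)$ is nondegenerate and is a morphism of $\mathcal C$, so it identifies $\underline A$ with its dual. The morphisms $\underline A\to\mathbf 1$ are therefore the maps $x\mapsto\mu(xc)$ with $c$ central. In the same way, the morphisms $\underline A\otimes\underline A\to\mathbf 1$ are the maps $Y'\mapsto(\mu\otimes\mu)(Y'Y)$ with $Y\in C^2$. Now apply 3.1 and (1). ∎

## 4 Trace elements and Hopf subalgebras

**4.1** In this section and the next we work in $\bar{\mathcal C}$ and drop the underlines. Put $B=\bar A\otimes\bar A$. For morphisms $f,f'$ into an algebra, we write $f\cdot f'=m(f\otimes f')$.

For $z\in\hat Z(A)$ let $r_z\colon\bar A\to\bar A$ be multiplication by $z$. Define
$$F_z=(1\otimes r_z)\Delta-\mathrm{id}\otimes z\;=\;\Delta\cdot i_2z-i_1\cdot i_2z\;\colon\ \bar A\to B,\qquad N(z)=\ker F_z .$$
Since $\delta(w,z)=-F_w\circ z$, lemma 3.5 gives
$$\hat\delta(w,z)=0\iff z\text{ factors through }N(w). \tag{3}$$

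**Proposition 4.2** *For every $z\in\hat Z(A)$, the object $N(z)$ is a Hopf subalgebra of $\bar A$. Its inclusion $j$ satisfies $j\cdot z=z\circ\epsilon j$.*

**Proof** Write $N=N(z)$. It contains the unit. As $\Delta$ and $i_1$ are multiplicative and $i_2z$ is central,
$$\Delta(j\cdot j)\cdot i_2z=\Delta j\cdot i_1j\cdot i_2z=\Delta j\cdot i_2z\cdot i_1j=i_1(j\cdot j)\cdot i_2z .$$
So $N$ is a subalgebra.

Coassociativity gives $(1\otimes F_z)\Delta=(\Delta\otimes1)F_z$. Hence $\Delta j$ factors through $\bar A\otimes N$. By (2),
$$F'_z:=\sigma F_z=(r_z\otimes1)\Delta-z\otimes\mathrm{id},$$
and this morphism has the same kernel $N$. Since $(F'_z\otimes1)\Delta=(1\otimes\Delta)F'_z$, the morphism $\Delta j$ also factors through $N\otimes\bar A$. Thus it factors through $N\otimes N$, and $N$ is a sub-bialgebra.

Under convolution, $\mathrm{Hom}(N,\bar A)$ is a finite dimensional algebra and $\mathrm{Hom}(N,N)$ is a subalgebra of it. The element $j$ has the inverse $Sj$. This inverse is a polynomial in $j$, so it factors through $N$.

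The last assertion is the identity $(\epsilon\otimes1)F_zj=0$. ∎

**Proposition 4.3** *Let $j\colon H\to\bar A$ be a Hopf subalgebra with a nonzero integral $z$. Then*

*(a) $\hat\delta(z,z)=0$ and $Sz=z$;*

*(b) every integral of $H$ is a multiple of $z$;*

*(c) $H$ is the smallest subobject $Y\subset\bar A$ such that $\Delta z$ factors through $\bar A\otimes Y$.*

**Proof** In the convolution algebra $\mathrm{Hom}(H,B)$ we have $\Delta j=(i_1j)*(i_2j)$, and therefore $i_2j=(i_1Sj)*(\Delta j)$. Multiply on the right by $\Delta z$. Since $\Delta j\cdot\Delta z=\Delta z\circ\epsilon j$, we obtain
$$i_2j\cdot\Delta z=i_1Sj\cdot\Delta z . \tag{4}$$

Let $z'$ be any integral of $H$. All morphisms $\mathbf 1\to\bar A$ are central, so $z'$ is a two-sided integral, and then so is $Sz'$. As $\Delta z$ factors through $H\otimes H$, composing (4) with $z'$ gives
$$z\otimes z'=i_2z'\cdot\Delta z=i_1Sz'\cdot\Delta z=Sz'\otimes z .$$
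For $z'=z$ this proves (a), and for general $z'$ it proves (b).

The smallest subobject $Y$ in (c) is the image of the morphism $\hat z\colon H^*\to H$ obtained from $\Delta z$ by dualizing the first factor. By coassociativity, $\Delta(Y)\subset H\otimes Y$. Also $\epsilon|_Y\ne0$, because $(1\otimes\epsilon)\Delta z=z$.

Let $p\colon H\to H/Y$ be the projection and let $c$ be the braiding. The right side of (4) factors through $H\otimes Y$, so the left side gives
$$(1\otimes pm)(c\otimes1)(\mathrm{id}_H\otimes\Delta z)=0 .$$
Dualizing the first factor and cancelling the braiding turns this into $pm(\mathrm{id}_H\otimes\hat z)=0$. Hence $Y$ is a left ideal of $H$.

It follows that $m(S\otimes1)\Delta|_Y$ factors through $Y$. This morphism is the unit composed with the nonzero morphism $\epsilon|_Y$. So $Y$ contains the unit, and $Y=H$. ∎

**4.4 Proof of theorem 2.3** The identification is lemma 3.5.

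(a) Suppose that $z\ne0$ and $\hat\delta(z,z)=0$. By (3) and 4.2, $z$ is an integral of the Hopf subalgebra $N(z)$. Conversely, a nonzero integral of a Hopf subalgebra lies in $\mathcal T$ by 4.3(a). The subalgebra determines the integral up to a scalar by 4.3(b), and the integral determines the subalgebra by 4.3(c). In particular $H_z=N(z)$.

(b) By 4.3(c), a Hopf subalgebra contains $z$ if and only if it contains $H_z$. Apply this to $H_w=N(w)$ and use (3).

(c) We have $F_{zw}=F_z\cdot i_2w=F_w\cdot i_2z$. So $N(zw)$ contains $H_z$ and $H_w$, and hence contains $zw$. If $zw\neq0$, it follows that $N(zw)=H_{zw}$. Any Hopf subalgebra containing $H_z$ and $H_w$ contains $zw$, and therefore contains $H_{zw}$.

Next put $\varphi=\mu r_z$. Pairing with central elements and using (1) and $Sz=z$, we find $z\star w=(\varphi\otimes1)\Delta w$. Thus $z\star w$ factors through $H_w$. Since $\star$ is commutative, it also factors through $H_z$.

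Let $j$ be the inclusion of the Hopf subalgebra $H_z\cap H_w$. Apply (4) to $w$, and use $z\cdot Sj=z\circ\epsilon j$:
$$j\cdot(z\star w)=(\varphi\otimes1)(i_2j\cdot\Delta w)=(\varphi\otimes1)(i_1Sj\cdot\Delta w)=(z\star w)\circ\epsilon j .$$
So $z\star w$ is an integral of $H_z\cap H_w$. ∎

## 5 The Reshetikhin–Turaev elements

**5.1 Proof of theorem 2.4** Put $z=z_\Sigma$, so that $\varphi=\mu r_z=\sum_Vd_V\chi_V$. We first show that, for $X\in\Sigma$,
$$\rho_X\circ\big((1\otimes\varphi)\Delta\otimes\mathrm{id}_X\big)=\varphi\otimes\mathrm{id}_X\quad\text{in }\bar{\mathcal C}. \tag{5}$$
This is the usual sliding argument. The left side equals $\sum_Vd_V\,\mathrm{ptr}_V(\rho_{X\otimes V})$, where $\mathrm{ptr}$ denotes the right partial trace.

For $V,W\in\Sigma$ choose dual bases $p_s\colon X\otimes V\to W$ and $q_s\colon W\to X\otimes V$ in $\bar{\mathcal C}$. The quotient functor is full, so $\rho$ is still natural in $\bar{\mathcal C}$. Hence
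$$\rho_{X\otimes V}=\sum_{W,s}q_s\,\rho_W(1\otimes p_s).$$
Let $p'_s\colon V\to X^*\otimes W$ and $q'_s\colon X^*\otimes W\to V$ be obtained by bending the strand $X$. Taking traces gives $q'_tp'_s=\delta_{st}(d_W/d_V)\,\mathrm{id}_V$. Therefore
$$\sum_{V,s}d_V\,p'_sq'_s=d_W\,\mathrm{id}_{X^*\otimes W}.$$
Substituting, the left side of (5) becomes $\sum_Wd_W\,\mathrm{ptr}_W(\rho_W)\otimes\mathrm{id}_X$, which is the right side.

Let $\kappa=(m\otimes1)(1\otimes\Delta)$. This is an automorphism of the object $B$. The functional $\chi_X$ factors through the algebra map $\bar A\to X\otimes X^*$ given by the action, so (5) implies $(\chi_X\otimes\varphi)\kappa=\chi_X\otimes\varphi$. Summing over $X$ gives $(\varphi\otimes\varphi)\kappa=\varphi\otimes\varphi$.

Because $\mu$ is a left integral, we also have
$$(\mu\otimes\mu)(i_1z\cdot\Delta z\cdot\kappa)=\varphi\otimes\varphi .$$
Put $\delta'=z\otimes z-i_1z\cdot\Delta z$. The last two identities give $(\mu\otimes\mu)(\delta'\cdot\kappa)=0$. Since $\kappa$ is invertible, $(\mu\otimes\mu)(\delta'Y)=0$ for all $Y\in C^2$. So $\delta'=0$ in $\bar{\mathcal C}$, as in the proof of 3.5.

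By (2), $\delta'=\sigma\delta(z,z)$, and hence $\hat\delta(z,z)=0$. By 4.4(a), $[z]\in\mathcal T$. ∎

**5.2 Proof of corollary 2.5** Membership in $\mathcal T$ is not affected by extending the field. By [BM, theorem 8.12], $\mathcal T_Z$ consists of the multiples of the four listed elements. The first two lie in $\mathcal T$.

The modules $V_0,\dots,V_{q-1}$ of [BM, 10.2] are the simple objects of a fusion subcategory of $\bar{\mathcal C}$ (see [RT] and [BM, 10.3]). The corresponding element $z_\Sigma$ is $z_{RT}$ by [BM, 10.6]. So $[z_{RT}]\in\mathcal T$ by theorem 2.4.

Finally, $J$ preserves $\mathcal T$ [BM, 2.11], and it takes $[z_{RT}]$ to a nonzero multiple of $[P_0]$ [BM, 8.5 and 8.13]. ∎

## 6 Examples

**6.1 Semisimple algebras** If $A$ is semisimple over $\mathbb C$, then $\mathcal T_Z=\mathcal T$. Indeed, $\lambda$ is a multiple of the regular trace, and $C_Z^2$ is spanned by orthogonal idempotents. So the form $(\lambda\otimes\lambda)(YY')$ is nondegenerate on $C^2_Z$, which contains $\delta(z,z)$.

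Already here $\mathcal T$ need not be generated under $\star$ by the subsets $\mathcal T^2$ and $\mathcal T^3$ of [BM], which answers question 9.3 of that paper. Let $A$ be the algebra of functions on $\mathbb Z/9$, with $R=\sum\omega^{ab}1_a\otimes1_b$ and $\omega=e^{2\pi i/3}$. Then $\mathcal T$ consists of the multiples of the indicator functions of the three subgroups.

The element $J(1)$ is not a multiple of $\Lambda$. The invariant $\mathcal Z_{[1]}$ takes different values on the unknots with framings $0$ and $2$. So no nonzero multiple of $[1]$ lies in $\mathcal T^3$ or, by [BM, 2.16], in $\mathcal T^2$. The remaining elements of $\mathcal T$ are supported on $3\mathbb Z/9$, and so are their $\star$–products.

**6.2 The algebra of theorem 2.6** Let $\Gamma=(\mathbb Z/2)^3$, and fix $u\in\Gamma$ with $u\neq1$. Let $\psi_1,\dots,\psi_4$ be the four characters with $\psi_i(u)=-1$. They generate the dual group $\hat\Gamma$, and their product is trivial.

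Let $A$ be generated by the group $\Gamma\times\hat\Gamma$ and by elements $x_i,y_i$ for $1\le i\le4$. For $h\in\Gamma$, $\gamma\in\hat\Gamma$ and $v\in\{x_i,y_i\}$, the relations are
$$hv=\psi_i(h)vh,\qquad\gamma v=\gamma(u)v\gamma,$$
$$x_ix_j+x_jx_i=y_iy_j+y_jy_i=0,\qquad x_iy_j+y_jx_i=\delta_{ij}(1-u\psi_i).$$
The coproduct and the $R$–matrix are given by
$$\Delta x_i=x_i\otimes1+u\otimes x_i,\qquad\Delta y_i=y_i\otimes1+\psi_i\otimes y_i,$$
$$R=\Big(\frac18\sum_{h,\gamma}\gamma(h)\,h\otimes\gamma\Big)\prod_{i=1}^4(1-x_iu\otimes y_i).$$

This is the Drinfeld double of the $128$–dimensional Hopf algebra generated by $\Gamma$ and the $x_i$. It is therefore factorizable and unimodular, and the ordered monomials $x^Iy^{I'}h\gamma$ form a basis.

The $128$–dimensional algebra and its dual are unimodular, since $\psi_1\psi_2\psi_3\psi_4=1$ and $u^4=1$. Its squared antipode is conjugation by $u$. By [KR1], $A$ is ribbon with $g=u$. For a factorizable Hopf algebra, the Drinfeld map takes $\lambda$ to a nonzero integral [CW]. So $A$ is $\Lambda$–factorizable.

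From the coproduct one sees that $\lambda$ vanishes on every basis monomial except $\pi=x_1x_2x_3x_4y_1y_2y_3y_4$. We normalize it by $\lambda(\pi)=8$.

**6.3** The elements $u\psi_i$ generate a central group of order $8$, which is a complement to $\Gamma$ in $\Gamma\times\hat\Gamma$. Let $P$ be the average over this group. It is a central idempotent with
$$S(P)=P,\qquad\epsilon(P)=1,\qquad(P\otimes1)\Delta P=P\otimes P .$$

We identify $PA$ with the quotient Hopf algebra $A_0$ in which $\psi_i=u$. Let $V$ be the span of the $x_i$ and $y_i$, and let $E$ be the exterior algebra of $V$. Then $A_0=E\rtimes\mathbb C\Gamma$. For $\eta\in E$ and $h\in\Gamma$,
$$\lambda(P\eta h)=\delta_{h,1}\textstyle\int\eta ,$$
where $\int\eta$ is the coefficient of $\pi$ in $\eta$.

A $\Gamma$–invariant element $\eta\in E$ has only even components, because $u$ acts on $V$ by $-1$. Consequently $P\eta$ is central and $S$–invariant.

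Define
$$\zeta=(x_1x_2+y_1y_2)(x_3x_4+y_3y_4)+(x_1y_2+y_1x_2)(x_3y_4-y_3x_4),\qquad z=P\zeta .$$
Each of the eight monomials of $\zeta$ contains one letter from each pair $\{x_i,y_i\}$. So $\zeta$ is $\Gamma$–invariant, and
$$x_iy_i\,\zeta=0\quad(1\le i\le4). \tag{6}$$

Put $e=x_1y_1x_2y_2$ and $e'=x_3y_3x_4y_4$. The squares of the four brackets in $\zeta$ are, in order, $-2e$, $-2e'$, $2e$ and $-2e'$. The product of the first and third brackets is zero. Hence
$$\zeta^2=4ee'-4ee'=0 . \tag{7}$$

**Proposition 6.4** *The class $[z]$ belongs to $\mathcal T_Z$.*

**Proof** Let $a\in Z(A)$, and write $Pa=\sum_{h\in\Gamma}\eta_hh$ with $\eta_h\in E$. Since $a$ commutes with $\Gamma$, each $\eta_h$ is invariant, and hence even. Since $a$ commutes with $v\in\{x_i,y_i\}$, we have $(1-\psi_i(h))\,v\eta_h=0$.

For $h\ne1$ some $\psi_i(h)$ equals $-1$, so $\eta_h$ is divisible by $x_iy_i$. The characters $\psi_i$ are distinct, so the quadratic part of $\eta_1$ is a combination of the $x_iy_i$. By (6), only the components of $\eta_1$ of degrees $0$ and $4$ contribute to $za$. The constant term of $\eta_1$ is $\epsilon(a)$.

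The same description gives $P\pi a=\epsilon(a)P\pi$, so that $[P\pi]=[\Lambda]$. Therefore
$$[za]=\epsilon(a)[z]+\lambda(za)[\Lambda]. \tag{8}$$

In $(\zeta\otimes1)\Delta\zeta$, only the term $\zeta^2\otimes1$ has degree $8$ in the first factor. By (7) it follows that $z\star z=0$.

The symmetry in [BM, 4.6] now gives $\lambda(z(a\star z))=\lambda(S(a)(z\star z))=0$. Also $\epsilon(a\star z)=\lambda(S(a)z)=\lambda(za)$, by (1). So (8) yields $[z(a\star z)]=\lambda(za)[z]$.

Applying (8) twice more, for central $a$ and $b$ we get
$$\begin{aligned}[z(a\star zb)]&=\epsilon(b)[z(a\star z)]+\lambda(zb)[za]\\&=\big(\epsilon(b)\lambda(za)+\epsilon(a)\lambda(zb)\big)[z]+\lambda(za)\lambda(zb)[\Lambda].\end{aligned}$$
This expression is symmetric in $a$ and $b$. As $\star$ is commutative on $\hat Z(A)$, we conclude that $[z(a\star zb)]=[z(az\star b)]$. That is the criterion of [BM, 2.6] for membership in $\mathcal T_Z$. ∎

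**6.5 The link invariant** For $v\in V$ and $1\le j\le n$ put
$$v^{(j)}=u^{\otimes(j-1)}\otimes v\otimes1^{\otimes(n-j)}\in A_0^{\otimes n}.$$
These elements generate the exterior algebra $E_n$ of $V^{\oplus n}$. On $E_n$, the functional $\lambda^{\otimes n}$ takes the coefficient of $\pi^{(1)}\cdots\pi^{(n)}$. We again denote it by $\int$. Put
$$r_{jm}=\sum_i x_i^{(j)}y_i^{(m)} .$$

**Lemma 6.6** *If $L$ is an oriented framed link with $n$ components and linking matrix $l$, then*
$$\mathcal Z_{[z]}(L)=G_n(l):=\int\zeta^{(1)}\cdots\zeta^{(n)}\exp\Big(\pm\sum_{j,m}l_{jm}r_{jm}\Big),$$
*where the sign depends only on the convention for crossings.*

**Proof** Present $L$ as the closure of a string link $T$. Then $\mathcal Z_{[z]}(L)=\lambda^{\otimes n}(z^{\otimes n}\mathcal Z(T))$. Here $\mathcal Z(T)\in A^{\otimes n}$ is the element by which $T$ acts on tensor products of modules [BM, 6.1, 4.3 and 10.6]. Since $z=Pz$, only the image of $\mathcal Z(T)$ in $A_0^{\otimes n}$ matters.

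An $A_0$–module is an $E$–supermodule, with parity given by $u$, together with a compatible action of $\Gamma$. In these terms the elements of $V$ are primitive, and the duality defined by $g=u$ is that of super vector spaces. The image of $R$ is
$$\tfrac12(1\otimes1+u\otimes1+1\otimes u-u\otimes u)\,\exp(-r_{12}).$$
So the braiding is the super flip composed with $\exp(-r_{12})$.

Each crossing of $T$ thus inserts an exponential, with the $x_i$ on one of its two strands and the $y_i$ on the other. The exponent is multiplied by the sign of the crossing. As $E$ is supercommutative, these insertions commute and can be moved to the ends of the strands.

The signed number of crossings of strand $j$ over strand $m$ is $l_{jm}$, and this includes the case $j=m$. Hence $\mathcal Z(T)$ maps to the stated exponential. ∎

**Lemma 6.7** *For some $n\geq1$, the polynomial $G_n$ is not constant.*

**Proof** Give $\bigwedge^4V$ the Hermitian product for which the monomials are orthonormal. The monomials of $\zeta$ have coefficients $\pm1$. Any two of them differ in at least two letters, and each of the eight letters occurs in exactly four of them. It follows that $\langle X\zeta,\zeta\rangle=0$ for every $X\in\mathfrak{sl}(V)$.

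By the Kempf–Ness theorem [KN], a vector with this property has a closed $SL(V)$–orbit. Disjoint closed orbits are separated by invariants. So there is a homogeneous $SL(V)$–invariant polynomial $f$ on $\bigwedge^4V$, of some degree $n\ge1$, with $f(\zeta)\ne0$.

Let $Sp(V)\subset SL(V)$ be the group preserving $\sum_i(x_i\otimes y_i-y_i\otimes x_i)$. The polarization of $f$ is an $Sp(V)$–invariant functional on $(\bigwedge^4V)^{\otimes n}\subset E_n$. The pairing $\int\eta\eta'$ on this subspace is perfect and invariant. Hence
$$f(\zeta)=\int\zeta^{(1)}\cdots\zeta^{(n)}\,\eta$$
for some $Sp(V)$–invariant $\eta\in E_n$.

The first fundamental theorem for the symplectic group [W] says that all invariant tensors are spanned by products of copies of the defining 2–tensor. So $\eta$ is a polynomial in the commuting elements
$$t_{jm}=r_{jm}+r_{mj}=\sum_i\big(x_i^{(j)}y_i^{(m)}-y_i^{(j)}x_i^{(m)}\big),\qquad j\le m .$$
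By (6), $t_{jj}\zeta^{(j)}=0$. Therefore
$$\int\zeta^{(1)}\cdots\zeta^{(n)}\prod_{j<m}t_{jm}^{\,n_{jm}}\neq0$$
for some exponents $n_{jm}$, whose sum is necessarily $2n$. Up to a nonzero factor, this number is the coefficient of $\prod_{j<m} l_{jm}^{\,n_{jm}}$ in $G_n$. ∎

**6.8 Proof of theorem 2.6** (a) By 6.4 it is enough to show that $[z]\notin\mathcal T_s$. Suppose the contrary, and take $n$ as in 6.7.

Let $e_1,\dots,e_n$ be the standard column vectors. Every symmetric integer matrix is a linking matrix. Sliding component $j$ over component $m$ replaces $l$ with $M^{\top}lM$, where $M=I+e_me_j^{\top}$. By 6.6, $G_n(M^{\top}lM)=G_n(l)$ for integer $l$, and hence for all symmetric $l$.

By (6), $G_n$ does not depend on the diagonal entries of $l$. In other words, it is invariant under translation in each direction $e_me_m^{\top}$. It is then also invariant in the directions
$$M^{\top}e_me_m^{\top}M=(e_j+e_m)(e_j+e_m)^{\top}.$$
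Together these directions span the symmetric matrices. So $G_n$ is constant, which contradicts 6.7.

(b) Let $\xi=Px_1x_2x_3x_4$ and $w=1+\xi$. By 6.3, $w$ is central and $S$–invariant.

Grade $A$ by giving the $x_i$ degree $1$, the $y_i$ degree $-1$ and the group elements degree $0$. Then $R$ and $g$ have total degree $0$, the antipode preserves degrees, and $\lambda$ vanishes outside degree $0$. In the multilinear expansion of $\mathcal Z_{[w]}(L)$, every term containing $\xi$ has positive total degree, and so vanishes. Thus $\mathcal Z_{[w]}=\mathcal Z_{[1]}$ on links, and $[w]\in\mathcal T_s$.

If $[w]$ were in $\mathcal T_Z$, the criterion of [BM, 2.6] with $a=\Lambda$ and $b=1$ would give $[w^2]=[w]$. Since $\xi^2=0$, this means $[\xi]=0$. But $\lambda(\xi\cdot Py_1y_2y_3y_4)=1$, and $Py_1y_2y_3y_4$ is central. So $[w]\notin\mathcal T_Z$.

The remaining assertions follow from 6.2 and the inclusion $\mathcal T\subset\mathcal T_Z\cap\mathcal T_s$. ∎

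## 7 Questions

**7.1** The element of $\mathcal T_s\setminus\mathcal T$ in 6.8(b) has the same link invariant as $[1]$. Does every element of $\mathcal T_s$ have the same link invariant as some element of $\mathcal T$?

**7.2** What are the unimodular Hopf subalgebras of $\bar A$ when $A$ is a small quantum group of higher rank? Does $\mathcal T_Z=\mathcal T$ hold for these algebras?
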